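# Global mass conservation and the diagonal-kernel limit for coagulation with sedimentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $\partial_tf+v^\alpha\partial_xf=\epsilon Q(f)$, where $Q$ is Smoluchowski's operator with a kernel of growth $\gamma$. For $1<\gamma<1+\alpha$, mass-conserving solutions were known only on bounded time intervals. We prove that they exist for all time and are unique, with no smallness assumption on $\epsilon$ or on the data. The same holds at $\gamma=1+\alpha$ for small mass, and the exponent $1+\alpha$ is sharp. We also prove the conjecture of Cristian and Velázquez that, as $\epsilon\to0$, the size distribution converges to the solution of a coagulation equation with diagonal kernel. The convergence is strong and holds on every bounded interval of the slow time.

## 1. Introduction

Let $\alpha,\epsilon>0$. For $t\ge0$, $x\in\mathbb R$ and $v>0$ we consider
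$$Df=\epsilon Q(f),\qquad f(0)=f_0,\qquad D=\partial_t+v^\alpha\partial_x. \tag{1.1}$$
Here $Q=Q_K=Q^+-Q^-$, the kernel $K\ge0$ is measurable and symmetric, and
$$Q^+(f)(v)=\int_0^{v/2}K(v-w,w)f(v-w)f(w)\,dw,\qquad Q^-(f)(v)=f(v)\int_0^\infty K(v,w)f(w)\,dw .$$
The main examples are the sum kernel $v^\gamma+w^\gamma$ and the rain kernel $|v^\alpha-w^\alpha|(v^{1/3}+w^{1/3})^2$. The slow variables of [2] are
$$s=\epsilon\ln(1+t),\qquad y=\frac{x}{1+t},\qquad H_\epsilon(s,y,v)=(1+t)f(t,x,v).$$
In these variables (1.1) reads
$$\partial_sH_\epsilon+\epsilon^{-1}\partial_y[(v^\alpha-y)H_\epsilon]=Q(H_\epsilon). \tag{1.2}$$

### Previous results

For sum kernels with $\gamma>1$, the spatially homogeneous equation gels instantaneously and has no nontrivial solutions [3]. With sedimentation, the following results are available for superlinear kernels.

- Galkin constructed solutions of a discrete model with kernels of rain type, without proving mass conservation (see the account in [1, §1.2]).
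- Cristian, Niethammer and Velázquez [1] constructed mass-conserving solutions for a short time when $0<\alpha<1$ and $\gamma<1+\alpha$.
- The main theorem of Cristian and Velázquez [2, Theorem 2.7] gives mass-conserving solutions of (1.2), with a pointwise majorant, for $s\le T$. Both $T$ and $\epsilon$ must be sufficiently small. It assumes $0<\alpha<1$, $1<\gamma<1+\alpha$, and $C^1$ data satisfying (1.7) below with, among other conditions, $b\ge2\gamma+1$ and $m>2(\gamma+1)/\alpha$.
- By [2, Theorem 2.12], a subsequence of $H_\epsilon$ converges on that short interval to a measure $G(s,v)\delta(y-v^\alpha)$. The function $G$ is not identified.

Global existence is left open in [2]. It is also conjectured there that $G$ solves the diagonal-kernel equation
$$\partial_sG(s,v)=\tfrac14\,a(v/2)\,G(s,v/2)^2-a(v)\,G(s,v)^2,\qquad a(v)=\alpha^{-1}v^{1-\alpha}K(v,v). \tag{1.3}$$
We settle both problems.

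### New results

Write $\langle r\rangle=1+|r|$. Except in Theorem 2, we assume that for some $\gamma\in[1,1+\alpha]$,
$$K(v,w)\le K_0(\langle v\rangle^\gamma+\langle w\rangle^\gamma),\qquad K(v-w,w)\le K(v,w)\quad\text{for }w\le v/2. \tag{1.4}$$
This includes all the kernels of [1,2]. Fix $b>2+\max\{\gamma,\alpha\}$ and set
$$\|f\|_X=\iint\langle v\rangle|f|\,dx\,dv,\qquad \|f\|_b=\operatorname*{ess\,sup}_{x,v}\ \langle v\rangle^b|f| .$$
Let $X$ be the corresponding weighted $L^1$ space, and let $S_tf(x,v)=f(x-tv^\alpha,v)$. A *solution* on $[0,T]$ is a nonnegative $f\in C([0,T];X)$ with $\sup_t\|f(t)\|_b<\infty$ that satisfies Duhamel's formula
$$f(t)=S_tf_0+\epsilon\int_0^tS_{t-t'}Q(f(t'))\,dt' .$$
An integrating factor turns this into the mild formula of [1,2]. Since we assume no regularity of the data, time continuity is measured in $X$.

**Theorem 1 (global well-posedness).** *There is $C_*=C_*(\alpha,b)$ with the following property. Let $0\le f_0\in X$, $\|f_0\|_b\le A$ and $M=\iint vf_0$. Suppose that $R_*\ge1$ satisfies*
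$$C_*\epsilon K_0M\le R_*^{1+\alpha-\gamma}. \tag{1.5}$$
*Then (1.1) has a unique solution on $[0,\infty)$. For all $t\ge0$,*
$$\iint vf(t)\,dx\,dv=M,\qquad f(t,x,v)\le2A\min\{1,(R_*/v)^b\}. \tag{1.6}$$

If $\gamma<1+\alpha$, such an $R_*$ always exists, so $\epsilon$ and the data can be arbitrarily large. This covers the rain kernel. If $\gamma=1+\alpha$, condition (1.5) says that $\epsilon K_0M$ is small. The theorem also covers $\alpha\ge1$, a range asked about in [1].

**Theorem 2 (the exponent is sharp).** *Let $\gamma>1+\alpha$ and $k_0>0$. Suppose that $K(v,w)\ge k_0\min(v,w)^\gamma$ whenever $\frac12\le v/w\le2$, and that $0<\iint vf_0<\infty$. Let $f\ge0$ satisfy Duhamel's formula on $[0,T]$, with $Q^-(f)\in L^1((0,T)\times\mathbb R\times(0,R))$ for every $R$. If $f$ conserves mass on $[0,T]$, then*
$$\epsilon\ln(1+T)\le C(f_0,k_0,\alpha,\gamma).$$
*In particular, no such solution conserves mass for all time.*

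For the next two theorems let $0<\alpha<1$, $m>2$ and $\psi(z)=\langle z\rangle^{-m}$, and consider data with
$$0\le f_0(x,v)\le A\langle v\rangle^{-b}\psi(x-v^\alpha). \tag{1.7}$$
Fix $\epsilon_*\in(0,1]$ and $R_*$ so that (1.5) holds for all such data and all $\epsilon\le\epsilon_*$. If $\gamma<1+\alpha$, one can take $\epsilon_*=1$. The constants below do not depend on $\epsilon\in(0,\epsilon_*]$.

**Theorem 3 (concentration).** *Assume (1.7). Put $z=x-(1+t)v^\alpha$ and $\mathcal W=\{|x|\le(1+t)v^\alpha\}$. Outside $\mathcal W$ we have $f\le C\langle v\rangle^{-b}\psi(z)$, for all times and sizes. Moreover, for all $R,T>0$,*
$$f(t,x,v)\le C_{R,T}\Big(\psi(z)+\frac{\epsilon}{\langle z\rangle}\mathbf 1_{\mathcal W}\Big)\qquad\text{if } v\le R,\ \ \epsilon\ln(1+t)\le T. \tag{1.8}$$

**Theorem 4 (the diagonal-kernel limit).** *Let $K$ be continuous on $[0,\infty)^2$. Let the data $f_{0,\epsilon}$ satisfy (1.7) and converge in $L^1$ to $f_0$. Put $G_\epsilon=\int H_\epsilon\,dy$. Then for every $T>0$,*
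$$\sup_{0\le s\le T}\int_0^\infty\langle v\rangle\,|G_\epsilon(s,v)-G(s,v)|\,dv\longrightarrow0\qquad(\epsilon\to0).$$
*Here $G$ is the unique solution of (1.3) that is bounded on bounded sets and has $G(0)=\int f_0\,dx$. It conserves mass. For every $s>0$, $H_\epsilon(s)$ converges to $G(s,v)\delta(y-v^\alpha)$ against bounded continuous test functions.*

The shape of (1.8) comes from [2], but it differs from the majorant stated there in two ways. Our constant inside $\mathcal W$ depends on the size range. Also, our tail $\epsilon/\langle z\rangle$ is not cut off at $y=(v/3)^\alpha$; Section 7 shows that this cut-off cannot hold for the sum kernel. Our proofs use no result of [1,2]. The case $\gamma=1+\alpha$ with large mass remains open.

### Method and credits

Theorem 1 rests on the fact that a particle overtakes slower mass only once. We build the mass still ahead of a particle into a barrier. Theorem 3 follows from a bilinear estimate in $L^1_zL^\infty_v$ and induction on the size. For Theorem 4 we obtain strong compactness by comparing a solution with its own dilates.

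The monotonicity condition in (1.4) appears in [4], and it is used to construct supersolutions in [1,2]. Our potentials are in the spirit of the interaction functionals of Glimm [5] and Bony [6], and of the weighted $L^1$ distance of Liu and Yang [7]. Inequality (2.3) is standard in uniqueness proofs for coagulation equations. Theorem 2 adapts the gelation argument of [8].

## 2. Potentials

This section uses only the growth bound in (1.4). Solutions are absolutely continuous along almost every characteristic, and $D$ denotes the derivative along characteristics. Pointwise inequalities are meant almost everywhere.

With $\Delta\varphi(v,w)=\varphi(v+w)-\varphi(v)-\varphi(w)$, we have
$$\int\varphi\,Q(f)\,dv=\frac12\iint K\,\Delta\varphi\,f(v)f(w)\,dv\,dw. \tag{2.1}$$
Estimating the factor with the larger size by $\|f\|_b$ gives, for $L\ge0$,
$$\int_{\mathbb R}\iint_{\max(v,w)\ge L}\langle v+w\rangle Kf(v)f(w)\,dv\,dw\,dx\le C\langle L\rangle^{\gamma+2-b}\|f\|_b\|f\|_X. \tag{2.2}$$
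So for a solution, $Q^\pm(f)$ is bounded in $X$, and (2.1) holds whenever $|\varphi|\le C\langle v\rangle$. Taking $\varphi=v$ shows that **every solution conserves mass**.

Call $\varphi$ *admissible* if $0\le\varphi\le C\langle v\rangle$ and $\varphi(v)/v$ is nonincreasing. Then $\Delta\varphi\le0$, so $\iint\varphi f(t)$ is nonincreasing. In particular, $\|f(t)\|_X$ is nonincreasing.

For two solutions put $h=f-\tilde f$ and $F=f+\tilde f$. Then
$$f(v)f(w)-\tilde f(v)\tilde f(w)=\tfrac12[h(v)F(w)+F(v)h(w)].$$
Hence, for any weight $0\le\chi\le C\langle v\rangle$, (2.1) gives
$$\int\chi\operatorname{sgn}(h)\,[Q(f)-Q(\tilde f)]\,dv\le\frac12\iint K\,|h(v)|F(w)\,[\chi(v+w)-\chi(v)+\chi(w)]\,dv\,dw. \tag{2.3}$$

**Lemma 5.** *Let $f$ be a solution and $\varphi$ admissible. The function*
$$P_\varphi[f](t,x)=\int_x^\infty\!\!\int_0^\infty\varphi(w)f(t,x',w)\,dw\,dx'$$
*is Lipschitz and takes values in $[0,\iint\varphi f_0]$. For every $v>0$,*
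$$(\partial_t+v^\alpha\partial_x)P_\varphi[f]\le-\int_0^\infty(v^\alpha-w^\alpha)\varphi(w)f(t,x,w)\,dw .$$

*Proof.* Integrate (1.1) over $(x,\infty)$ at fixed size $w$, and then against $\varphi(w)\,dw$. In distributions,
$$\partial_xP_\varphi=-\int\varphi f\,dw,\qquad \partial_tP_\varphi=\int w^\alpha\varphi f\,dw+\epsilon\int_x^\infty\!\!\int\varphi\,Q(f)\,dw\,dx' .$$
Both derivatives are bounded, by $b>2+\alpha$ and (2.2). The last term is nonpositive by (2.1). The range of $P_\varphi$ follows from the monotonicity of $\iint\varphi f(t)$. ∎

From now on let $\kappa=1-2^{-\alpha}$.

**Lemma 6.** *Let $f,\tilde f$ be solutions on $[0,T]$, possibly with different kernels. For every $R>0$,*
$$\int_0^T\!\!\int_{\mathbb R}\Big(\int_{2R}^\infty v^{1+\alpha}f\,dv\Big)\Big(\int_0^R\tilde f\,dw\Big)dx\,dt\le\kappa^{-1}\|f_0\|_X\|\tilde f_0\|_X .$$

*Proof.* Let $N=\|\tilde f_0\|_X-P_{\mathbf 1_{(0,R)}}[\tilde f]$ and $\theta(v)=v\mathbf 1_{v>2R}$. By Lemma 5, $0\le N\le\|\tilde f_0\|_X$, and $DN\ge\kappa v^\alpha\int_0^R\tilde f\,dw$ for $v>2R$. Since $v-\theta$ is admissible, $\int\theta Q(f)\,dv\ge0$. As $N$ does not depend on $v$,
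$$\frac d{dt}\iint\theta fN\,dx\,dv\ge\kappa\int_{\mathbb R}\Big(\int_{2R}^\infty v^{1+\alpha}f\,dv\Big)\Big(\int_0^R\tilde f\,dw\Big)dx .$$
Finally, $0\le\iint\theta fN\le\|f_0\|_X\|\tilde f_0\|_X$. ∎

## 3. Proof of Theorem 1

We may assume $M>0$. Put
$$c_b=b2^{b+2}+2,\qquad C_*=2^{\alpha+3}c_b/\kappa,\qquad \omega(v)=\min\{1,(R_*/v)^b\}.$$
Theorem 1 needs the next lemma only with $\Psi=1$. The general case is used in Section 5.

**Lemma 7 (barrier).** *Let $f$ be a solution for a bounded kernel satisfying (1.4), and assume (1.5). Let $\Psi(t,x,v)\in[0,1]$ be locally Lipschitz, with $D\Psi\ge0$ and $\partial_v\Psi\ge0$. If $f_0\le A\langle v\rangle^{-b}\Psi(0)$, then*
$$f\le2A\,\omega\,\Psi. \tag{3.1}$$

*Proof.* Define the linear operator
$$\mathcal Lu(v)=\epsilon\int_0^{v/2}K(v,w)\,[u(v-w)-u(v)]\,f(w)\,dw .$$
The monotonicity in (1.4) gives $Df\le\mathcal Lf$.

We first record a comparison principle. Let $R\ge0$, and let $\bar f$ be bounded and absolutely continuous along almost every characteristic. Suppose that $D\bar f\ge\mathcal L\bar f$ for $v>R$, and that $f\le\bar f$ both at $t=0$ and for $v\le R$. Then $u=(f-\bar f)_+$ satisfies
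$$Du\le\epsilon\int_0^{v/2}K(v,w)u(v-w)f(w)\,dw\le C\|u(t)\|_\infty,$$
because $K$ and $\int f\,dw$ are bounded. Gronwall's lemma gives $f\le\bar f$.

Since $D\Psi\ge0\ge\mathcal L\Psi$, the case $R=0$ gives $f\le A\Psi$.

For each $v$, the function $\varphi_v(w)=w(1-w/v)_+$ is admissible. Set
$$P(t,x,v)=P_{\varphi_v}[f](t,x)\in[0,M],\qquad \bar f=A\Psi\,\omega\,\Big(2-\frac PM\Big).$$
Then $f\le\bar f$ at $t=0$. Also $f\le A\Psi\le\bar f$ for $v\le R_*$. It remains to check that $D\bar f\ge\mathcal L\bar f$ for $v>R_*$.

Let $\rho=\int_0^{v/2}wf(t,x,w)\,dw$. The function $\varphi_v$ vanishes for $w\ge v$, and $\varphi_v(w)\ge w/2$ for $w\le v/2$. So Lemma 5 gives $DP\le-\frac\kappa2v^\alpha\rho$, and
$$D\bar f\ge A\Psi\omega\,\frac{\kappa}{2M}\,v^\alpha\rho. \tag{3.2}$$

Now let $w\le v/2$. From $0\le\partial_v\varphi_v(w')\le w'/v$ we get
$$0\le P(v)-P(v-w)\le2Mw/v .$$
Since $v^b\omega(v)$ is nondecreasing,
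$$\omega(v-w)\le(1-w/v)^{-b}\omega(v)\le(1+b2^{b+1}w/v)\,\omega(v).$$
Together with $\Psi(v-w)\le\Psi(v)$, these give
$$\bar f(v-w)-\bar f(v)\le c_b\,A\Psi(v)\omega(v)\,w/v .$$
For $v\ge1$ we have $K(v,w)\le2^{\alpha+2}K_0v^\gamma$. Therefore
$$\mathcal L\bar f\le A\Psi\omega\;2^{\alpha+2}c_b\,\epsilon K_0\,v^{\gamma-1}\rho. \tag{3.3}$$
By (1.5), the right side of (3.3) is at most that of (3.2) when $v\ge R_*$. The comparison principle gives (3.1). ∎

**Lemma 8 (stability).** *Let $f,\tilde f$ be solutions on $[0,T]$ for kernels $K,\tilde K$ that satisfy the growth bound in (1.4). Then*
$$\sup_{t\le T}\|f-\tilde f\|_X\le C\Big(\|f_0-\tilde f_0\|_X+\int_0^T\|Q_{K-\tilde K}(\tilde f)\|_X\,dt\Big).$$
*The constant depends only on $T,\epsilon,K_0,\alpha,\gamma,b$ and on bounds for $f,\tilde f$ in $\|\cdot\|_X$ and $\|\cdot\|_b$.*

*Proof.* Let $h=f-\tilde f$, $F=f+\tilde f$, $n(t,x)=\int\langle w\rangle F\,dw$ and $K_1=2^\alpha K_0$. Apply (2.3) with $\chi=\langle v\rangle$. The bracket is then at most $2\langle w\rangle$. We have $\langle v\rangle^\gamma\le2^\alpha\langle v\rangle(1+v^\alpha)$, and $\int\langle w\rangle^{\gamma+1}F\,dw$ is bounded. Hence
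$$\int\langle v\rangle\operatorname{sgn}(h)[Q_K(f)-Q_K(\tilde f)]\,dv\le\int\langle v\rangle|h|\,(K_1v^\alpha n+C)\,dv .$$
To cancel the unbounded term, use the weight
$$W(t,x)=\exp\big(\epsilon K_1(P_{\langle\cdot\rangle}[f]+P_{\langle\cdot\rangle}[\tilde f])\big).$$
By Lemma 5, $1\le W\le C$ and $DW\le\epsilon K_1W(C-v^\alpha n)$.

Differentiate $W\langle v\rangle|h|$ along characteristics and integrate in $(x,v)$. All terms are integrable, because $\int\langle v\rangle^{1+\alpha}F\,dv$ is bounded and $n\in L^1_x$. The terms containing $v^\alpha n$ cancel, leaving
$$\frac d{dt}\iint W\langle v\rangle|h|\le C\iint W\langle v\rangle|h|+C\|Q_{K-\tilde K}(\tilde f)\|_X .$$
Gronwall's lemma concludes the proof. ∎

*Proof of Theorem 1.* Uniqueness follows from Lemma 8.

For existence, let $K_j=\min\{K,j\}$. This kernel satisfies (1.4). The map $Q_{K_j}$ is a bounded quadratic map for the norm $\|\cdot\|_X+\|\cdot\|_b$; for the gain term, use $\langle v\rangle\le2\langle v-w\rangle$. Write the equation as
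$$Df+\mu f=\epsilon Q_{K_j}(f)+\mu f .$$
For large $\mu$, the right side is nonnegative on the nonnegative part of a given ball. The contraction principle then yields a solution $f_j$ for a time that depends on the datum only through a bound on its norm. The norm $\|f_j\|_X$ does not increase, and Lemma 7 bounds $\|f_j\|_b$. So $f_j$ is global and satisfies (3.1), uniformly in $j$.

The difference $K-K_j$ vanishes unless $\max(v,w)\ge L_j$, where $L_j\to\infty$. By (2.2) and Lemma 8, $(f_j)$ is a Cauchy sequence in $C([0,T];X)$ for every $T$. Its limit $f$ is nonnegative and satisfies (3.1).

For fixed $i$, the map $Q_{K_i}$ is Lipschitz in $X$ on sets bounded in $\|\cdot\|_b$. Together with the tail bound (2.2), this gives $Q_{K_j}(f_j)\to Q_K(f)$ in $X$, uniformly on $[0,T]$. So $f$ is a solution. It conserves mass by Section 2. ∎

The construction shows that (3.1) holds for the solution of Theorem 1, for every $\Psi$ allowed in Lemma 7.

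## 4. Proof of Theorem 2

The integrability assumption justifies (2.1) for bounded test functions that vanish for large $v$. Choose $r,L>0$ such that the set
$$\mathcal C_t=\{v>r,\ -L\le x\le L+tv^\alpha\}$$
carries mass $\mu_0>0$ at $t=0$.

The function $\varphi=v\mathbf 1_{v\le R}(1-\mathbf 1_{\mathcal C_t})$ is nonincreasing along characteristics, and $\varphi/v$ is nonincreasing in $v$. So $\iint\varphi f$ does not exceed its initial value. Let $R\to\infty$ and use mass conservation to obtain
$$\iint_{\mathcal C_t}vf(t)\,dx\,dv\ge\mu_0\qquad(0\le t\le T). \tag{4.1}$$

For $j\ge0$ put $r_j=2^jr$, $I_j=(r_j,2r_j]$ and $\rho_j(t,x)=\int_{I_j}vf\,dv$. Test the equation with $\varphi=v\mathbf 1_{v\le2r_j}$. Then $\Delta\varphi\le0$ everywhere, and $\Delta\varphi=-(v+w)$ on $I_j^2$. It follows that
$$\tfrac12\epsilon k_0r_j^{\gamma-1}\int_0^T\!\!\int\rho_j^2\,dx\,dt\le\iint vf_0 .$$
Let $m_j(t)$ be the mass in $\mathcal C_t\cap\{v\in I_j\}$. By Cauchy–Schwarz,
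$$m_j(t)^2\le\big(2L+t(2r_j)^\alpha\big)\int\rho_j^2\,dx\le C(1+t)\,r_j^\alpha\int\rho_j^2\,dx .$$
So the norm of $m_j$ in $L^2\big((0,T),\frac{dt}{1+t}\big)$ is at most $C\epsilon^{-1/2}r_j^{(1+\alpha-\gamma)/2}$. These bounds are summable because $\gamma>1+\alpha$. By (4.1), $\sum_jm_j\ge\mu_0$. The triangle inequality gives $\mu_0\sqrt{\ln(1+T)}\le C\epsilon^{-1/2}$. ∎

## 5. Proof of Theorem 3

**Step 1: outside $\mathcal W$.** Let $\tau=1+t$ and $z=x-\tau v^\alpha$. Put
$$\Psi=\min\{\psi(z_+),\psi(x_-)\},\qquad x_-=\max\{-x,0\}.$$
This function is nondecreasing in $v$ and along characteristics. Since $|z|\ge\max\{z_+,x_-\}$, we have $\psi(z)\le\Psi$. So (3.1) applies.

Outside $\mathcal W$, either $z>0$ or $x_-\ge|z|/2$. Hence
$$f\le2A\ \text{ everywhere},\qquad f\le2^{m+1}A\,\omega(v)\psi(z)\ \text{ outside }\mathcal W. \tag{5.1}$$
This proves the first assertion.

In $\mathcal W$ we have $-2\tau v^\alpha\le z\le0$. If $\epsilon\ge\epsilon_0>0$, then $|z|\le2e^{T/\epsilon_0}R^\alpha$ in the part of $\mathcal W$ covered by (1.8), so (1.8) follows from (5.1). It therefore suffices to treat $\epsilon\le\epsilon_0(R,T)$.

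**Step 2: a bilinear estimate.** Let $u(\tau,z,v)=f(\tau-1,z+\tau v^\alpha,v)$. For $r\le R$ define
$$e_r(\tau,z)=\operatorname*{ess\,sup}_{v\le r}\ \max_{1\le\sigma\le\tau}u(\sigma,z,v),\qquad E_r(\tau)=\int_{\mathbb R}e_r(\tau,z)\,dz .$$
With $E_*=2^{m+1}A\|\psi\|_{L^1}$, (1.7) and (5.1) give
$$E_r(1)\le E_*,\qquad E_r(\tau)\le E_*+4A\tau r^\alpha<\infty. \tag{5.2}$$

Let $1\le\tau_1\le\tau\le\tau_2$ and $v\le r$. Drop the loss term and bound $K$ on $(0,R]^2$. This gives
$$u(\tau,z,v)\le u(\tau_1,z,v)+C\epsilon\int_{\tau_1}^{\tau_2}\!\!\int_0^{v/2}e_r(\tau_2,z+\sigma p)\,e_{r/2}(\tau_2,z+\sigma q)\,dw\,d\sigma,$$
where
$$p(w)=v^\alpha-(v-w)^\alpha,\qquad q(w)=v^\alpha-w^\alpha .$$
For $0<w<v/2$ we have
$$0<p<q,\qquad \kappa v^\alpha\le q\le v^\alpha,\qquad p'\ge\alpha v^{\alpha-1},\qquad q'<0 .$$
The ratio $p/q$ is strictly increasing, so the map $(\sigma,w)\mapsto(\xi,\zeta)=(\sigma p,\sigma q)$ is injective. The absolute value of its Jacobian is $\sigma(qp'-pq')\ge\alpha v^{\alpha-1}\zeta$. Therefore
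$$u(\tau,z,v)\le u(\tau_1,z,v)+C\epsilon v^{1-\alpha}\int_{\kappa\tau_1v^\alpha}^{\tau_2v^\alpha}e_{r/2}(\tau_2,z+\zeta)\Big(\frac1\zeta\int_0^\zeta e_r(\tau_2,z+\xi)\,d\xi\Big)d\zeta. \tag{5.3}$$

The integral in $\xi$ is at most $E_r(\tau_2)$. On the range of integration, $v\le\min\{r,(\zeta/(\kappa\tau_1))^{1/\alpha}\}$. Moreover,
$$\int_0^{\tau_2r^\alpha}\min\Big\{r,\Big(\frac{\zeta}{\kappa\tau_1}\Big)^{1/\alpha}\Big\}^{1-\alpha}\frac{d\zeta}\zeta=r^{1-\alpha}\Big(\frac\alpha{1-\alpha}+\ln\frac{\tau_2}{\kappa\tau_1}\Big).$$
Take the supremum over $v$ and $\tau$ in (5.3), and integrate in $z$. With $C_1=C_1(R)$ we obtain
$$E_r(\tau_2)\le E_r(\tau_1)+C_1r^{1-\alpha}\Big(\epsilon+\epsilon\ln\frac{\tau_2}{\tau_1}\Big)E_{r/2}(\tau_2)\,E_r(\tau_2). \tag{5.4}$$
This inequality is linear in $E_r$ once $E_{r/2}$ is controlled.

**Step 3: induction on the size.** Let $\bar\tau=e^{T/\epsilon}$. Choose $r_0=2^{-J}R$, independent of $\epsilon$, such that
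$$4C_1r_0^{1-\alpha}(1+T)E_*\le1 .$$
Suppose that $r\le r_0$ and $E_{r/2}(\bar\tau)\le2E_*$. Then (5.4) with $\tau_1=1$ gives $E_r(\bar\tau)\le E_*+\frac12E_r(\bar\tau)$, so $E_r(\bar\tau)\le2E_*$. For each fixed $\epsilon$, (5.2) shows that the hypothesis holds for all sufficiently small $r$. Hence $E_{r_0}(\bar\tau)\le2E_*$.

Next suppose that $r\le R$ and $E_{r/2}(\bar\tau)\le B$ for all small $\epsilon$. Choose $\delta>0$ with $4C_1R^{1-\alpha}B\delta\le1$, and let $\epsilon\le\delta$. By (5.4), $E_r$ at most doubles over any subinterval of $[1,\bar\tau]$ with $\epsilon\ln(\tau_2/\tau_1)\le\delta$. So $E_r(\bar\tau)\le2^{1+T/\delta}E_*$.

Applying this $J$ times gives constants $B$ and $\epsilon_0$, depending on $R$ and $T$, such that
$$E_R(\bar\tau)\le B\qquad(\epsilon\le\epsilon_0).$$

**Step 4: the pointwise bound.** Let $e=e_R(\bar\tau,\cdot)$ and $\Theta(z)=\psi(z)+\epsilon/\langle z\rangle$. The number $\Lambda=\operatorname{ess\,sup}_{z<0}e/\Theta$ is finite by (5.1).

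For $z\le-1$, use (5.3) with $\tau_1=1$ and $\tau_2=\bar\tau$, and split the integral at $\zeta=|z|/2$:
$$e(z)\le A\psi(z)+C\epsilon\frac{B^2}{|z|}+C\epsilon B\operatorname*{ess\,sup}_{[z,z/2]}e .$$
On $[z,z/2]$ we have $\Theta\le2^m\Theta(z)$. On $[-1,0]$ we have $e/\Theta\le2^{m+1}A$. Thus $\Lambda\le C+C\epsilon\Lambda$, and $\Lambda\le2C$ after decreasing $\epsilon_0$. Together with (5.1), this proves (1.8). ∎

## 6. Proof of Theorem 4

Fix $T$. The size cut-off $R\ge1$ is arbitrary, and constants may depend on $R$ and $T$. We often write $H$ for $H_\epsilon$. Put $\eta_\epsilon(s)=\epsilon+e^{-s/\epsilon}$, so that $\int_0^T\eta_\epsilon\,ds\le C\epsilon$.

**Step 1: uniform estimates.** For $v\le R$, the right side of (1.8) is at most a constant times
$$\psi(z)+\epsilon\langle z\rangle^{-1}\mathbf 1_{|z|\le2\tau R^\alpha},\qquad \tau=e^{s/\epsilon}.$$
This function of $z$ has integral at most $C$ and first absolute moment at most $C(1+\epsilon\tau)$. Substitute $z=\tau(y-v^\alpha)$, either for $y$ or for $v$; in the second case use $v^{1-\alpha}\le R^{1-\alpha}$. For $s\le T$, $y\in\mathbb R$ and $v\le R$ we obtain
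$$\int_0^RH(s,y,w)\,dw\le C,\qquad G_\epsilon(s,v)\le C,\qquad \int_{\mathbb R}|y'-v^\alpha|H(s,y',v)\,dy'\le C\eta_\epsilon(s). \tag{6.1}$$

For $\lambda\in[\frac12,2]$ define
$$H^\lambda(s,y,v)=H(s,\lambda^\alpha y,\lambda v),\qquad K^\lambda(v,w)=\lambda K(\lambda v,\lambda w).$$
A change of variables shows that $H^\lambda$ solves (1.2) with kernel $K^\lambda$. The growth bound in (1.4) and the estimates (6.1) hold for $K^\lambda$ and $H^\lambda$, uniformly in $\lambda$.

Let $H_1,H_2$ be any two of these dilates, and let $f_1,f_2$ be the corresponding solutions of (1.1). Since $H_1H_2\,dy\,ds=\epsilon f_1f_2\,dx\,dt$ and $\gamma\le1+\alpha$, Lemma 6 gives
$$\int_0^T\!\!\int_{\mathbb R}\int_{2R}^\infty\!\int_0^R\langle v\rangle^\gamma H_1(v)H_2(w)\,dw\,dv\,dy\,ds\le C\epsilon. \tag{6.2}$$
On $(0,2R)^2$ we have $|v-w|\le C(|y-v^\alpha|+|y-w^\alpha|)$. So (6.1) gives
$$\int_0^T\!\!\int_{\mathbb R}\iint_{(0,2R)^2}|v-w|\,H_1(v)H_2(w)\,dv\,dw\,dy\,ds\le C\epsilon. \tag{6.3}$$

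**Step 2: stability under dilations.** We claim that
$$\sup_{s\le T}\int_{\mathbb R}\int_0^R|H-H^\lambda|\,dv\,dy\le\varpi(\lambda)+o(1), \tag{6.4}$$
where $\varpi(\lambda)\to0$ as $\lambda\to1$, and $o(1)\to0$ as $\epsilon\to0$ uniformly in $\lambda$.

Let $h=H-H^\lambda$, $F=H+H^\lambda$, $\chi(v)=(1-v/R)_+$ and $d(s)=\iint\chi|h|\,dy\,dv$. The transport term does not contribute to $d'$, so
$$d'\le\iint\chi\operatorname{sgn}(h)\,[Q_K(H)-Q_K(H^\lambda)]+\iint\chi\,|Q_{K-K^\lambda}(H^\lambda)| .$$

For the first term use (2.3). Since $\chi$ is nonincreasing, the bracket there is at most
$$\chi(w)\le\mathbf 1_{w<R}\big[\chi(v)+R^{-1}|v-w|\mathbf 1_{v\le2R}+\mathbf 1_{v>2R}\big].$$
By (6.1), the first summand contributes at most $Cd(s)$. By (6.3) and (6.2), the other two contribute $O(\epsilon)$ after integration in time.

The second term is at most
$$\frac32\int_{\mathbb R}\iint_{\min(v,w)<R}|K-K^\lambda|\,H^\lambda(v)H^\lambda(w)\,dv\,dw\,dy .$$
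By (6.1) and (6.2), its time integral is at most $C\sup_{[0,2R]^2}|K-K^\lambda|+C\epsilon$.

Write $f_0^\lambda(x,v)=f_0(\lambda^\alpha x,\lambda v)$. Gronwall's lemma now gives
$$\sup_{s\le T}d(s)\le C\Big(\|f_0-f_0^\lambda\|_{L^1}+\sup_{[0,2R]^2}|K-K^\lambda|+\|f_{0,\epsilon}-f_0\|_{L^1}+\epsilon\Big).$$
The first two terms tend to zero as $\lambda\to1$. Since $\chi\ge\frac12$ on $(0,R/2)$ and $R$ is arbitrary, (6.4) follows.

**Step 3: compactness.** We use the following elementary fact.

> **(C)** Suppose that on every bounded interval $I$ the functions $u_\epsilon$ are uniformly bounded, converge weakly-$*$ to $u$, and satisfy $\int_I|u_\epsilon(\lambda y)-u_\epsilon(y)|\,dy\le\varpi_I(\lambda)+o(1)$ in the sense of (6.4). Then $u_\epsilon\to u$ in $L^1_{\rm loc}(\mathbb R)$.

To see this, let $\mathcal A_\delta u(y)=\frac1{2\delta}\int_{1-\delta}^{1+\delta}u(\lambda y)\,d\lambda$. For fixed $\delta$, $\mathcal A_\delta u_\epsilon\to\mathcal A_\delta u$ at each $y\ne0$, hence in $L^1(I)$. As $\delta\to0$, both $\|\mathcal A_\delta u-u\|_{L^1(I)}$ and $\limsup_\epsilon\|\mathcal A_\delta u_\epsilon-u_\epsilon\|_{L^1(I)}$ tend to zero. This proves (C).

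Put $g_\epsilon(s,y)=\int_0^{2R}H\,dv$, and extend $G_\epsilon$ by zero to $v\le0$. Then
$$G_\epsilon(s,\lambda v)=\lambda^\alpha\int H^\lambda(s,y,v)\,dy,\qquad g_\epsilon(s,\lambda^\alpha y)=\lambda\int_0^{2R/\lambda}H^\lambda(s,y,v)\,dv .$$
By (6.1) and (6.4), both $G_\epsilon(s)$ and $g_\epsilon(s)$ satisfy the boundedness and dilation hypotheses of (C).

Let $\varphi$ be bounded and supported in $(0,R)$, and put $\Gamma=\frac12K\Delta\varphi$. Then $\Gamma$ vanishes unless $\min(v,w)<R$. By (2.1) and (6.2),
$$\int\varphi\,[G_\epsilon(s_2)-G_\epsilon(s_1)]\,dv=\int_{s_1}^{s_2}\mathcal I_\epsilon(s)\,ds+O(\epsilon\|\varphi\|_\infty), \tag{6.5}$$
where
$$\mathcal I_\epsilon(s)=\int_{\mathbb R}\iint_{(0,2R)^2}\Gamma(v,w)H(v)H(w)\,dv\,dw\,dy .$$
By (6.1), $|\mathcal I_\epsilon|\le C\|\varphi\|_\infty$. Hence
$$\|G_\epsilon(s_2)-G_\epsilon(s_1)\|_{L^1(0,R)}\le C(|s_2-s_1|+\epsilon). \tag{6.6}$$

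Given any sequence $\epsilon\to0$, extract a subsequence along which $G_\epsilon(s)$ converges weakly-$*$ on bounded intervals for every rational $s$. By (C) the convergence is strong. By (6.6), $G_\epsilon$ then converges in $C([0,T];L^1(0,R))$ for all $R$ and $T$. The limit $G$ is nonnegative and bounded on bounded sets, and $G(0)=\int f_0\,dx$.

**Step 4: the limit equation.** Fix $s>0$. By the last estimate in (6.1), $g_\epsilon(s)$ converges weakly-$*$ to the function $g$ given by
$$g(v^\alpha)=\alpha^{-1}v^{1-\alpha}G(s,v)\quad(0<v<2R),\qquad g=0\ \text{ elsewhere}.$$
The same estimate shows that the integral of $g_\epsilon(s)$ over $|y|>(2R)^\alpha+1$ tends to zero. By (C) and the uniform bound on $g_\epsilon$, we conclude that $g_\epsilon(s)\to g$ in $L^2(\mathbb R)$.

Now take $\varphi\in C_c(0,R)$, and let $\nu(y)=\min\{y_+^{1/\alpha},2R\}$. The function $\nu$ is Lipschitz, $\nu(v^\alpha)=v$ for $v\le2R$, and $\Gamma$ is uniformly continuous on $[0,2R]^2$. So for every $\delta>0$ and all $v,w\le2R$,
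$$|\Gamma(v,w)-\Gamma(\nu(y),\nu(y))|\le\delta+C_\delta(|y-v^\alpha|+|y-w^\alpha|).$$
By (6.1), $\mathcal I_\epsilon(s)-\int\Gamma(\nu,\nu)g_\epsilon^2\,dy\to0$. Therefore
$$\mathcal I_\epsilon(s)\longrightarrow\int\Gamma(\nu,\nu)\,g^2\,dy=\frac12\int_0^\infty a(v)\,[\varphi(2v)-2\varphi(v)]\,G(s,v)^2\,dv .$$
Dominated convergence in (6.5) shows that $G$ solves (1.3) in time-integrated form.

Restricted to $(0,R)$, equation (1.3) is a closed differential equation in $L^\infty(0,R)$ with a locally Lipschitz right side. So its solution is unique in the stated class, and the whole family $G_\epsilon$ converges.

**Step 5: no mass escapes.** Put $\mathcal J(s,v)=v^2a(v)G(s,v)^2$. Equation (1.3) reads
$$\partial_s(v^2G)=\mathcal J(s,v/2)-\mathcal J(s,v).$$
Sum this over the sizes $v_j=2^{-j}v$, $j\ge0$. The sum telescopes, so $\sum_jv_j^2G(s,v_j)$ is nonincreasing in $s$. Since $G(0,v)\le C\langle v\rangle^{-b}$ and $b>2$, its initial value is bounded uniformly in $v$. Thus $v^2G\le C$.

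For $v\ge1$ we have $a(v)\le Cv^{\gamma+1-\alpha}\le Cv^2$, so $aG\le C$ there. For $L\ge2$ and $s\le T$, (1.3) now gives
$$0\le\int_0^Lv\,[G(0)-G(s)]\,dv=\int_0^s\!\!\int_{L/2}^Lv\,aG^2\,dv\,ds'\le C\int_0^T\!\!\int_{L/2}^\infty vG\,dv\,ds' .$$
The first inequality gives $\int vG(s)\,dv\le M=\iint vf_0$. So the right side tends to zero as $L\to\infty$. Hence $G$ conserves mass, and $\int_L^\infty vG(s)\,dv\to0$ uniformly for $s\le T$.

The masses $M_\epsilon$ of the data converge to $M$, by (1.7) and the $L^1$ convergence. By mass conservation,
$$\int_L^\infty vG_\epsilon(s)\,dv=M_\epsilon-\int_0^LvG_\epsilon(s)\,dv\longrightarrow\int_L^\infty vG(s)\,dv,$$
uniformly for $s\le T$. With Step 3, this proves convergence with the weight $\langle v\rangle$. The convergence of $H_\epsilon(s)$ for $s>0$ follows from this and the last estimate in (6.1). ∎

## 7. The tail cannot be cut off at $y=(v/3)^\alpha$

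In the region $y<(v/3)^\alpha$, the majorant stated in [2, Theorem 2.7] implies
$$H_\epsilon\le C\langle v\rangle^{-b}\,e^{s/\epsilon}\,\psi\big(e^{s/\epsilon}(y-v^\alpha)\big),\qquad s\le T. \tag{7.1}$$
We do not recover this bound, for the following reason.

**Proposition 9.** *Let $K=v^\gamma+w^\gamma$ with $0<\alpha<1$ and $1<\gamma<1+\alpha$. Fix a nonzero datum satisfying (1.7). There are no $C,T>0$ such that (7.1) holds in $\{y<(v/3)^\alpha\}$ for all small $\epsilon$.*

*Proof.* Suppose that there are. Let
$$U_k=\{0<s<T,\ y>0,\ v>ky^{1/\alpha}\}.$$
Call a nonnegative family *negligible* in $U_k$ if its integral over each compact subset is $O(\epsilon^N)$ for every $N$. By (7.1), $H_\epsilon$ is negligible in $U_3$. The collision frequency $\int K(v,w)H_\epsilon(w)\,dw$ is locally bounded, uniformly in $\epsilon$: use (6.1) for bounded $w$ and (7.1) for large $w$.

Suppose that $H_\epsilon$ is negligible in $U_k$. Then so is $Q^-(H_\epsilon)$. Testing (1.2) with nonnegative functions in $C_c^1(U_k)$ shows that $Q^+(H_\epsilon)$ is negligible there too.

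Each point of $U_{k/2}$ has a compact neighbourhood $B\times I$, with $B$ a rectangle in $(s,y)$ and $I$ an interval, such that $B\times(I+I)\subset U_k$. Since $K$ is bounded below on $I^2$,
$$\int_B\Big(\int_IH_\epsilon\,dv\Big)^2dy\,ds\le C\int_{B\times(I+I)}Q^+(H_\epsilon)\,dv\,dy\,ds .$$
By Cauchy–Schwarz, $H_\epsilon$ is negligible in $U_{k/2}$.

Two such steps show that $H_\epsilon$ is negligible in $U_{3/4}$. This set contains the curve $y=v^\alpha$ for every $s\in(0,T)$. By Theorem 4 the limit has positive mass on that curve, a contradiction. ∎
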